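\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{crit}{Grauert's criterion}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ra}{\rightarrow}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}

\title[Adjugate matrices and flops]{Adjugate matrices and flops of varieties of lines on cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
A K3 surface that is a double cover of the plane carries an involution
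fixing an ample class of square two. If the surface has Picard rank two and
is a double plane in two ways, the involutions generate an infinite dihedral
group, and the translates of the cone spanned by the two polarizations fill
the positive cone. Thus the ample cone can be read off from the two linear
systems.

For holomorphic symplectic fourfolds the same mechanism can operate, except
that a class of square two may become ample only after a flop. This happens
for the variety of lines $F$ on a cubic fourfold $X$ containing a cubic
scroll. Hassett and Tschinkel \cite{HT} showed that, when $F$ has Picard rank
two, it sits in an infinite chain of Mukai flops. The nef cones of the
members fill the positive cone, and only finitely many isomorphism classes
occur, as the conjecture of Morrison and Kawamata predicts.

We give a short proof of their theorem by writing down the linear systems.
The cubic has an equation $\det M+tQ=0$, where $M$ is a $3\times3$ matrix of
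linear forms. For a line $m\subset X$, we look for constant vectors
$u,v\in\bC^3$ such that
$$Mv-tu=0,\qquad \mathrm{adj}(M)\,u+Qv=0\qquad\text{along }m.$$
We show that
\begin{itemize}
\item off a plane $P\subset F$ there is exactly one solution $[u:v]$, and the
resulting morphism $F\setminus P\ra\bP^5$ has finite fibers;
\item its hyperplane class is therefore ample on the Mukai flop along $P$, so
that an involution preserving the fibers is regular there;
\item this involution and its counterpart for the transpose of $M$ produce
the whole chain of flops.
\end{itemize}
The involution is the subject of Theorem~\ref{theo:flop}, and the main result
is Theorem~\ref{theo:main}.

One clause of the original statement \cite[Theorem 7.4]{HT} is false. It
says that models two steps apart in the chain are always isomorphic, the
isomorphisms inducing a certain isometry $R_1R_2$ of $\Pic(F)$. Brooke, Frei,
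Marquand and Qin \cite[\S 3]{BFMQ} found that the two neighbors of $F$ are not
isomorphic. The even models are all isomorphic to $F$, the odd ones repeat
every four steps, and $R_1R_2$ must be replaced by its square. We prove the
theorem with this correction under exactly the hypotheses of \cite{HT}, and
we show that the correction is necessary for every $X$ satisfying them.

The argument of \cite{HT} proceeds through six-nodal cubic threefolds, their
correspondence with cubic surfaces, and the gluing of the three components of
their surfaces of lines. It follows these components through two flops, and
it invokes ampleness criteria for holomorphic symplectic manifolds due to
Boucksom and to Hassett and Tschinkel. The treatment in \cite{BFMQ} builds on
this, using the global Torelli theorem and the general description of movable
and ample cones \cite{Markman,BHT}; it also identifies the odd models as
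double EPW sextics. We use none of these results. Apart from standard facts
on birational maps, our inputs are the Beauville--Donagi description of $F$,
the construction of the Mukai flop, and Grauert's classical ampleness
criterion. We need no hypothesis on the singularities of the hyperplane
section, and no deformation argument.

Several of the objects below are known. The two planes, the scrolls and the
involutions are those of \cite{HT}. For cubics of the form
$\det M+L_1L_2L_3$, B\"ohning, von Bothmer and Marquand \cite[\S 6]{BBM}
attach to a general point of an EPW sextic a plane meeting the cubic in a
line and a singular conic, and obtain a birational map between the double
sextic and $F$. Our first equation describes planes of the same kind. The two
equations together form the usual matrix factorization of $\det M+tQ$
(cf.\ \cite{Kn}). What we add is the use of the second equation to control
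the lines in the hyperplane $t=0$. This gives finiteness of \emph{all}
fibers, and hence ampleness.

Section~\ref{sect:planes} constructs the two planes and
Section~\ref{sect:system} the morphism to $\bP^5$. Section~\ref{sect:flop}
treats the flop and the involution. The Picard rank enters only in
Section~\ref{sect:cones}.

We work over $\bC$.

\section{Planes in the variety of lines}
\label{sect:planes}
Let $X\subset\bP^5$ be a smooth cubic fourfold, $h$ its hyperplane class, and
$F$ its variety of lines. Write $\cS$ for the tautological subbundle on $F$
and $g=-c_1(\cS)$. We recall the results of Beauville and Donagi \cite{BD}.
The variety $F$ is an irreducible holomorphic symplectic fourfold. With its
Beauville--Bogomolov form $(\,,)$, the group $H^2(F,\bZ)$ is the orthogonal
sum of $\langle-2\rangle$ and an even unimodular lattice of rank $22$. The
universal line induces an isomorphism of Hodge structures (up to twist)
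$$\alpha:H^4(X,\bZ)\ra H^2(F,\bZ).$$
We have $\alpha(h^2)=g$ and $(g,g)=6$, and $\alpha$ maps $(h^2)^{\perp}$ onto
$g^{\perp}$, changing the sign of the form.

Assume from now on that $X$ contains a smooth cubic scroll $T$ and no plane.
Let $H=\{t=0\}$ be the span of $T$, and put $Y=X\cap H$. The ideal of $T$ in
$H$ is generated by the maximal minors of a $2\times3$ matrix of linear
forms. Hence the equation of $X$ can be written
$$\Phi=\det M+tQ,$$
where $Q$ is quadratic and $M$ is a $3\times3$ matrix of linear forms whose
last two rows define $T$. Let $N$ be the adjugate of $M$, and set
$$\Sigma=\{y\in Y:N(y)=0\},\qquad Y^{\circ}=Y\setminus\Sigma.$$
On $Y^{\circ}$ the matrix $M$ has rank two and $\ker N=\im M$.

\begin{lemm}\label{lemm:sigma}
The quadric $Q$ has no zero on $\Sigma$, the set $\Sigma$ is finite, and each
line of $X$ meeting $\Sigma$ lies in $Y$.
\end{lemm}
\begin{proof}
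At a point of $\Sigma$ we have $d\Phi=Q\,dt$. Since $X$ is smooth, $Q$ is
nonzero there and the tangent hyperplane is $H$. A projective set disjoint
from a hypersurface is finite.
\end{proof}

For a nonzero row vector $a$ and a nonzero column vector $v$, put
$$\ell_a=\{t=0,\ aM=0\},\qquad \ell^{\vee}_v=\{t=0,\ Mv=0\}.$$
These are linear subspaces of $Y$ of dimension at least one. As $X$ contains
no plane, they are lines.

\begin{lemm}\label{lemm:planes}
The maps $a\mapsto\ell_a$ and $v\mapsto\ell_v^{\vee}$ embed $\bP^2$ in $F$.
On their images $P$ and $P^{\vee}$, the class $g$ restricts to $\cO(3)$.
\end{lemm}
\begin{proof}
The entries of $aM$ are a basis for the linear forms on $H$ vanishing on
$\ell_a$. So we have a morphism $\bP^2\ra F$ and an exact sequence on $\bP^2$
\begin{equation}\label{eq:taut}
0\ra\cO(-1)^{3}\ra H^0(\cO_H(1))\otimes\cO\ra\cS^*\ra0,
\end{equation}
which computes $g$. Let $a'$ be independent of $a$. If $\ell_{a'}=\ell_a$, or
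if the differential at $a$ vanishes in the direction $a'$, then $a'M=0$ along
$\ell_a$. This forces $\ell_a\subset\Sigma$, contrary to
Lemma~\ref{lemm:sigma}. For $P^{\vee}$, transpose $M$.
\end{proof}

The left and right kernels of $M$ define morphisms $y\mapsto a(y)$ and
$y\mapsto v(y)$ from $Y^{\circ}$ to $\bP^2$. They identify $Y^{\circ}$ with
an open subset of the universal line over $P$, respectively $P^{\vee}$. In
particular $Y^{\circ}$ is smooth, and the first coordinates $a_1$ and $v_1$
cut out on it, with multiplicity one, the surfaces
$$T=\bigcup_{a_1=0}\ell_a\qquad\text{and}\qquad
T^{\vee}:=\bigcup_{v_1=0}\ell_v^{\vee}.$$
Locally on $Y^{\circ}$, the matrix $N$ is a unit times $v(y)a(y)$. Thus the
quadric $N_{11}$ cuts out $T+T^{\vee}$ on $Y$. The classes $\tau=\alpha(T)$
and $\tau^{\vee}=\alpha(T^{\vee})$ therefore satisfy
$$\tau+\tau^{\vee}=2g.$$

On $X$ we have $h^2\cdot T=3$ and
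$$T\cdot T=c_2(\cN_{T/X})=6h^2+3hK_T+K_T^2-c_2(T)=18-15+8-4=7.$$
So $h^2-T$ is orthogonal to $h^2$ and has square $4$. For
$\delta=\alpha(h^2-T)$ this gives
\begin{equation}\label{eq:lattice}
\tau=g-\delta,\quad\tau^{\vee}=g+\delta,\quad
(g,\delta)=0,\quad(\delta,\delta)=-4.
\end{equation}
The line $\{a_1=0\}\subset P$ sweeps out $T$ birationally, so $\tau^{\vee}$
has degree $T^{\vee}\cdot T=6-7=-1$ on it. The same applies to $\tau$ on
$P^{\vee}$:
\begin{equation}\label{eq:degree}
\tau^{\vee}|_P=\cO(-1),\qquad\tau|_{P^{\vee}}=\cO(-1).
\end{equation}
Smoothness of $T$ will not be used again. Hence each statement below has a
counterpart for the transpose of $M$, with $(P,\tau)$ and
$(P^{\vee},\tau^{\vee})$ interchanged.

\section{A linear system from the adjugate matrix}
\label{sect:system}
For $m\in F$, let $V_m$ be the space of pairs of column vectors
$(u,v)\in\bC^3\oplus\bC^3$ such that
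\begin{equation}\label{eq:system}
Mv-tu=0,\qquad Nu+Qv=0
\end{equation}
identically on $m$. The two equations are linked by the identity
\begin{equation}\label{eq:identity}
\Phi\,v=N(Mv-tu)+t(Nu+Qv).
\end{equation}

\begin{prop}\label{prop:unique}
If $m\notin P$ then $\dim V_m=1$. If $m\in P$ then every element of $V_m$
has $v=0$.
\end{prop}
\begin{proof}
Suppose $m\not\subset H$. The point $y=m\cap H$ lies in $Y^{\circ}$ by
Lemma~\ref{lemm:sigma}. The first equation can be solved for $u$ exactly when
$v$ lies in the one-dimensional space $\ker M(y)$, and then $u$ is unique.
The second equation follows from \eqref{eq:identity}. Thus $\dim V_m=1$. Such
lines are dense in $F$, and $V_m$ is the kernel at $m$ of a map of vector
bundles, so $V_m\neq0$ for all $m\in F$.

Now let $m\subset H$. Note that $m\in P$ if and only if the two-dimensional
space $\im M(y)$ is independent of $y\in m\setminus\Sigma$. If every element
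of $V_m$ has $v=0$, then $V_m$ is the intersection of these spaces, and it
has dimension one unless $m\in P$.

Otherwise choose $(u_0,v_0)\in V_m$ with $v_0\neq0$. The second equation and
Lemma~\ref{lemm:sigma} show that $m$ misses $\Sigma$. Hence
$$M:\cO_m(-1)^3\ra\cO_m^3$$
has rank two everywhere. Its kernel is spanned by the constant vector $v_0$,
so its image is a subbundle isomorphic to $\cO_m(-1)^2$. This has no nonzero
section. Consequently $m\notin P$, and $V_m$ has no nonzero element $(u,0)$.
As $v$ is always a multiple of $v_0$, we get $\dim V_m=1$.
\end{proof}

The spaces $V_m$ thus form a line bundle over $F\setminus P$ and define a
morphism
$$f:F\setminus P\ra\bP^5,\qquad m\mapsto[u:v].$$

\begin{prop}\label{prop:finite}
All fibers of $f$ are finite.
\end{prop}
\begin{proof}
Suppose $v\neq0$. Together with $t$, the three entries of $Mv-tu$ cut out the
line $\ell_v^{\vee}$. Hence
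$$\Pi=\{Mv-tu=0\}$$
is a plane, with $\Pi\cap H=\ell_v^{\vee}$. Each line in the fiber over
$[u:v]$ is a component of the cubic curve $\Pi\cap X$.

Suppose $m$ and $m'$ are distinct lines in the fiber over $[u:0]$. Both lie
in $H$, and $y\mapsto a(y)$ sends both into the line
$L=\{a:au=0\}\subset\bP^2$. It is nonconstant on each, because
$m,m'\notin P$. So for all but finitely many $a\in L$, the line $\ell_a$
meets $m$ and $m'$ in distinct points, and therefore lies in their span.
Choose a nonzero linear form on $H\simeq\bP^4$ vanishing on this span. By
\eqref{eq:taut} it gives a nonzero section of $\cO_L(-1)^3$, which is
impossible.
\end{proof}

\begin{prop}\label{prop:class}
The lines contained in $Y$ form a set $F(Y)$ of dimension two, and
$f^*\cO(1)=\tau^{\vee}$ in $\Pic(F\setminus P)=\Pic(F)$.
\end{prop}
\begin{proof}
By the first equation of \eqref{eq:system},
$$F(Y)=P\cup P^{\vee}\cup f^{-1}\{v=0\},$$
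which has dimension two by Proposition~\ref{prop:finite}. So we may compare
divisor classes on $U=F\setminus F(Y)$. The universal line over $U$ meets $Y$
transversely, along the graph of
$$e:U\ra Y^{\circ},\qquad m\mapsto m\cap H.$$
Hence $\tau^{\vee}|_U=e^*T^{\vee}$. This is the pull-back of $\cO(1)$ under
$m\mapsto v(e(m))$, which is $f$ followed by the linear projection
$[u:v]\mapsto[v]$.
\end{proof}

\section{Flops and involutions}
\label{sect:flop}
Let $W=f^{-1}\{v\neq0\}$. It contains $U$, so its complement in $F$ has
codimension two. For $m\in W$, consider the plane $\Pi$ attached to
$f(m)=[u:v]$. On $\Pi$ the identity \eqref{eq:identity} reads
$$Nu+Qv=(\Phi/t)\,v.$$
Thus the equations \eqref{eq:system} cut out the conic $\{\Phi/t=0\}$
residual to $\ell_v^{\vee}$ in $\Pi\cap X$. This conic contains $m$; write it
as $m+\iota(m)$. Then $(u,v)\in V_{\iota(m)}$, so $\iota(m)\in W$ by
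Proposition~\ref{prop:unique}. We obtain a regular involution $\iota$ of $W$
with $f\circ\iota=f$.

\begin{prop}\label{prop:action}
We have $\iota^*\tau^{\vee}=\tau^{\vee}$ and $\iota^*g=6\tau^{\vee}-g$.
\end{prop}
\begin{proof}
The first formula follows from $f\circ\iota=f$. Let $\cE$ be the rank-three
bundle on $W$ formed by the planes $\Pi$, and let $\kappa:W\ra P^{\vee}$ be
the map $m\mapsto\ell_v^{\vee}$. The form $t$ maps $\cE$ onto $\cO$ with
kernel $\kappa^*\cS$. By Lemma~\ref{lemm:planes} and
Proposition~\ref{prop:class},
$$c_1(\cE)=-\kappa^*g=-3\tau^{\vee}.$$
On each fiber of $\cE$, the nonzero quadratic form $\Phi/t$ is a product of
equations for $m$ and $\iota(m)$. It therefore trivializes
$(\cE/\cS)\otimes(\cE/\iota^*\cS)$, whose class is
$g+\iota^*g-6\tau^{\vee}$.
\end{proof}

We recall Mukai's construction \cite[\S 3]{Mukai}. The exceptional divisor
$E$ of $\beta:\Bl_PF\ra F$ is the incidence variety in $P\times P_1$, where
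$P_1$ is the dual plane, and $\cO_E(E)=\cO(-1,-1)$. Contracting $E$ onto
$P_1$ gives a blow-down $\beta_1:\Bl_PF\ra F_1$ to a compact complex manifold
with a holomorphic symplectic form. We identify $F\setminus P$ with
$F_1\setminus P_1$, and $\Pic(F)$ with $\Pic(F_1)$. If $D|_P=\cO(d)$, then
restricting to $E$ shows that
\begin{equation}\label{eq:flop}
\beta_1^*D=\beta^*D+dE,\qquad D|_{P_1}=\cO(-d).
\end{equation}
Projectivity of $F_1$ will come from the following result
\cite[\S 3]{Grauert}, \cite[\S I.19]{BHPV}.

\begin{crit}
A line bundle $D$ on a compact complex manifold is ample if, on each
irreducible closed analytic subset $Z$ of positive dimension, some positive
power of $D|_Z$ has a section that vanishes somewhere but not identically.
\end{crit}

A birational map between smooth projective varieties with trivial canonical
class is an isomorphism in codimension one. Comparing section rings, we see
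that it is an isomorphism as soon as it takes one ample class to an ample
class.

\begin{theo}\label{theo:flop}
Let $X$ be a smooth cubic fourfold containing a smooth cubic scroll and no
plane. Then $\tau^{\vee}$ is ample on $F_1$, and $\iota$ is an automorphism
of $F_1$. If $F_2$ is the Mukai flop of $F_1$ along $\iota(P_1)$, then
$\iota$ factors as
$$F\dashrightarrow F_1\dashrightarrow F_2\stackrel{\sim}{\ra}F.$$
\end{theo}
\begin{proof}
We apply Grauert's criterion. By \eqref{eq:degree} and \eqref{eq:flop} we
have $\tau^{\vee}|_{P_1}=\cO(1)$, which settles the case $Z\subset P_1$.
Otherwise $f$ takes two distinct values on $Z\setminus P_1$, by
Proposition~\ref{prop:finite}. Pull back a linear form vanishing at just one
of them. This section of $\tau^{\vee}$ extends across $P_1$, which has
codimension two, and its restriction to $Z$ is as required.

Since $\iota$ fixes the ample class $\tau^{\vee}$, it is an automorphism of
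$F_1$. It identifies the flop of $F_1$ along $\iota(P_1)$ with the flop along
$P_1$, which is $F$.
\end{proof}

The transpose of $M$ gives a second involution $\iota^{\vee}$ and a
factorization
$$F\dashrightarrow F_1^{\vee}\dashrightarrow F_2^{\vee}
\stackrel{\sim}{\ra}F,$$
beginning with the flop along $P^{\vee}$.

\section{Nef cones and birational models}
\label{sect:cones}
Now let $X$ be any smooth cubic fourfold containing a smooth cubic scroll $T$
such that
\begin{equation}\label{eq:ranktwo}
H^4(X,\bZ)\cap H^{2,2}(X)=\bZ h^2+\bZ T.
\end{equation}
Every surface in $X$ has degree divisible by three. So $X$ contains no plane,
and the preceding sections apply. We have $\Pic(F)=\bZ g+\bZ\tau$.

As in \cite{HT}, define isometries of $\Pic(F)$ by
$$R_1(g)=g,\quad R_1(\tau)=\tau^{\vee},\qquad
R_2(\tau)=\tau,\quad R_2(g)=6\tau-g,$$
and $R_3=R_1R_2R_1$. Proposition~\ref{prop:action} says that
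$$\iota^*=R_3,\qquad(\iota^{\vee})^*=R_2.$$
Put
$$\alpha_1=g+3\tau^{\vee}=7g-3\tau,\qquad
\alpha_2=R_3(\alpha_1)=17g-9\tau.$$
For $j\ge3$ let $\alpha_j=R_1R_2(\alpha_{j-2})$, and for $j\ge1$ let
$\alpha_j^{\vee}=R_1(\alpha_j)$.

\begin{prop}\label{prop:nef}
The nef cones of $F_1^{\vee}$, $F$ and $F_1$ are respectively
$$\Cone(\alpha_2^{\vee},\alpha_1^{\vee}),\qquad
\Cone(\alpha_1^{\vee},\alpha_1),\qquad\Cone(\alpha_1,\alpha_2).$$
\end{prop}
\begin{proof}
In rank two it suffices to find two independent classes that are nef and not
ample. The class $\alpha_1=g+3\tau^{\vee}$ is trivial on $P$, by
Lemma~\ref{lemm:planes} and \eqref{eq:degree}. It is positive on each curve
not contained in $P$, because $g$ is ample and $\tau^{\vee}$ has no base
point outside $P$. So $\alpha_1$ is nef and not ample on $F$. By symmetry, so
is $\alpha_1^{\vee}$.

By \eqref{eq:flop} with $d=0$, the class $\alpha_1$ is also nef and not ample
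on $F_1$. So is its image $\alpha_2$ under the automorphism $\iota$. The case
of $F_1^{\vee}$ is symmetric.
\end{proof}

The next lemma serves only to tell the models apart. Its first step is the
familiar argument for K3 surfaces of odd Picard rank.

\begin{lemm}\label{lemm:obstruction}
No Hodge isometry of $H^2(F,\bZ)$ restricts to $R_1$.
\end{lemm}
\begin{proof}
Suppose $\sigma$ does, and let $\omega$ span $H^{2,0}(F)$. The lattice
$\Lambda=\Pic(F)^{\perp}$ has odd rank $21$, so it contains an eigenvector of
$\sigma$ with eigenvalue $\epsilon=\pm1$. No nonzero element of $\Lambda$ is
orthogonal to $\omega$, so $\sigma\omega=\epsilon\omega$. Then
$(\sigma-\epsilon)\Lambda$ is orthogonal to $\omega$, and hence
$\sigma=\epsilon$ on $\Lambda$. According to the sign, \eqref{eq:lattice}
gives
$$\sigma(x)=x+\tfrac12(x,\delta)\delta\qquad\text{or}\qquad
\sigma(x)=-x+\tfrac13(x,g)g.$$
Since $\delta$ and $g$ are primitive, either $\delta/2$ or $g/3$ lies in the
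dual lattice of $H^2(F,\bZ)$. Their squares are $-1$ and $2/3$. But every
square in that dual lattice is congruent to $0$ or $-1/2$ modulo $2\bZ$.
\end{proof}

By a \emph{model} we mean a projective irreducible holomorphic symplectic
fourfold $F'$ together with a birational map $\phi:F\dashrightarrow F'$. The
map $\phi^*$ is a Hodge isometry on integral second cohomology
\cite[Lemma 2.6]{Huy}, and we use it to place the nef cone of $F'$ in
$\Pic(F)\otimes\bR$. The \emph{positive cone} consists of the origin and the
component of $\{D:(D,D)>0\}$ containing $g$.

\begin{theo}\label{theo:main}
Let $X$ be a smooth cubic fourfold containing a smooth cubic scroll $T$ and
satisfying \eqref{eq:ranktwo}. Its variety of lines $F=F_0$ belongs to an
infinite sequence of models related by Mukai flops
$$\cdots\dashrightarrow F_{-2}\dashrightarrow F_{-1}\dashrightarrow F_0
\dashrightarrow F_1\dashrightarrow F_2\dashrightarrow\cdots$$
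with the following properties, where we write $F_j^{\vee}=F_{-j}$.
\begin{enumerate}
\item The nef cone of $F_0$ is $\Cone(\alpha_1^{\vee},\alpha_1)$. For
$j\ge1$, those of $F_j$ and $F_j^{\vee}$ are $\Cone(\alpha_j,\alpha_{j+1})$
and $\Cone(\alpha_{j+1}^{\vee},\alpha_j^{\vee})$. The union of these cones is
the positive cone.
\item As varieties, $F_{2j}\simeq F$ and $F_{j+4}\simeq F_j$ for all
$j\in\bZ$. The latter isomorphisms induce an action of
$\bZ\simeq\langle(R_1R_2)^2\rangle$ on $\Pic(F)$.
\item Every model occurs in the sequence. The varieties $F$, $F_1$ and
$F_1^{\vee}$ are pairwise non-isomorphic.
\item The isometries of $\Pic(F)$ induced by birational self-maps form the
infinite dihedral group $\langle R_2,R_3\rangle$. The isometry $R_1R_2$ takes
the nef cone of each $F_j$ to that of $F_{j+2}$, but does not lie in this
group.
\end{enumerate}
\end{theo}
\begin{proof}
The rays of the positive cone form a hyperbolic line. Identify it with $\bR$
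by a coordinate $r$ proportional to arc length, with $\tau,g,\tau^{\vee}$ at
$-1,0,1$. Isometries preserving the positive cone act faithfully, by maps
$r\mapsto\pm r+b$. In particular $R_2,R_1,R_3$ are the reflections in
$-1,0,1$. So $R_1R_2$ is translation by $2$, and $R_3R_2=(R_1R_2)^2$ is
translation by $4$. The class $\alpha_1=g+3\tau^{\vee}$ lies at some
$c\in(0,1)$. The cones listed in (1) are then the intervals
$$I_j=\begin{cases}[j-c,\ j+c]&j\text{ even},\\
[j-1+c,\ j+1-c]&j\text{ odd},\end{cases}$$
which tile $\bR$.

A birational self-map $\gamma$ of $F$ turns a model $(F',\phi)$ into
$(F',\phi\circ\gamma)$. This leaves the variety unchanged and moves its nef
cone by $\gamma^*$. Theorem~\ref{theo:flop} and its transpose give a chain of
four Mukai flops from $F_{-2}=(F,\iota^{\vee})$ to $F_2=(F,\iota)$. By
Proposition~\ref{prop:nef}, the five nef cones are $I_{-2},\ldots,I_2$. The
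map $\theta=\iota^{\vee}\circ\iota$ turns $F_{-2}$ into $F_2$, and
$\theta^*=R_3R_2$. So the translates of this chain under the powers of
$\theta$ join end to end. This defines $F_j$ for all $j$, with nef cone
$I_j$, and proves (1) and (2).

The ample cone of any model is an open subset of the positive cone. The model
therefore shares an ample class with some $F_j$, and so coincides with it. In
particular, for each birational self-map $\gamma$, the isometry $\gamma^*$
permutes the intervals $I_j$ and their midpoints $j$. The primitive vector at
$j$ is a translate of $g$ or $\tau^{\vee}$ under a power of $R_1R_2$. It has
square $6$ for $j$ even and $2$ for $j$ odd. Hence $\gamma^*$ lies in the
group of maps $r\mapsto\pm r+2k$ with $k\in\bZ$. There
$\langle R_2,R_3\rangle$ has index two, and the other coset contains $R_1$
and $R_1R_2$. Since $R_2$ and $R_3$ are induced by birational maps,
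Lemma~\ref{lemm:obstruction} excludes that entire coset. This proves (4).

Finally, an isomorphism of varieties $F_i\simeq F_j$ gives a birational
self-map of $F$ that carries one of the points $i,j$ to the other. The orbits
of $\langle R_2,R_3\rangle$ on $\bZ$ are $2\bZ$, $1+4\bZ$ and $-1+4\bZ$. This
completes the proof of (3).
\end{proof}

\begin{rema}
Parts (1) and (2) contain all the assertions of \cite[Theorem 7.4]{HT} except
the isomorphisms $F_j\simeq F_{j+2}$ for odd $j$ and the realization of
$R_1R_2$ by a birational map. Parts (3) and (4) show that these fail for
every $X$ in the theorem, in agreement with \cite[\S 3]{BFMQ}.
\end{rema}

\end{document}
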